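\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{myque}[mydef]{Question}
\theoremstyle{remark}
\newtheorem{myrem}[mydef]{Remark}
\theoremstyle{plain}
\newtheorem{mycol}[mydef]{Corollary}
\newtheorem{mysen}[mydef]{Theorem}
\newtheorem{mylem}[mydef]{Lemma}
\newtheorem{myfact}[mydef]{Fact}
\newtheorem*{myclaim}{Claim}
\newtheorem{nclaim}{Claim}
\newtheorem{mysenx}{Theorem}
\renewcommand{\themysenx}{\Alph{mysenx}}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\ISP}{ISP}
\DeclareMathOperator{\ITP}{ITP}
\DeclareMathOperator{\Coll}{Coll}
\newcommand{\dB}{\mathbb{B}}
\newcommand{\dD}{\mathbb{D}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dF}{\mathbb{F}}
\newcommand{\dL}{\mathbb{L}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dQ}{\mathbb{Q}}
\newcommand{\dR}{\mathbb{R}}
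\newcommand{\dT}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\uhr}{{\upharpoonright}}
\newcommand{\sm}{\smallsetminus}

\subjclass[2020]{03E05, 03E35, 03E55}
\keywords{Slender lists, guessing models, approximation property, Mitchell forcing}
\title{Slender lists at all double successors of regular cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We sharpen Jakob's sufficient condition for the ${<}\,\delta$-approximation property to a characterization. We apply it to a new variant of Mitchell forcing and obtain, from supercompact cardinals, a model in which $2^\tau=\tau^{++}$ and $\ISP(\tau^{++},\tau^{++},\lambda)$ hold for every regular $\tau$ and every $\lambda\geq\tau^{++}$. The case $\tau=\omega_n$, $n<\omega$, answers a question from Jakob's paper. For this continuum function the degree of slenderness is optimal.
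\end{abstract}

\maketitle

\section{Introduction}

The principles $\ITP$ and $\ISP$ of Weiss \cite{Weiss} are forms of supercompactness that make sense at small cardinals. The first provides ineffable branches for thin lists, the second for the larger class of slender lists. Cummings and Foreman \cite{CF} forced the tree property at all $\aleph_{n+2}$ simultaneously, and Fontanella \cite{Fontanella} and Unger \cite{UngerCF} showed that $\ITP$ holds at these cardinals in the same model (see \cite{Adkisson} for later developments). For $\ISP$, the longest run of consecutive cardinals in the literature known to us has length two: Mohammadpour and Veli\v{c}kovi\'c \cite{MV} forced $\ISP$ for $\omega_1$-slender lists at both $\omega_2$ and $\omega_3$.

Consistency proofs for $\ISP$ depend on showing that certain quotient forcings have the approximation property. Extending a result of Unger \cite{UngerII}, Jakob \cite[Theorem A]{Jakob} proved that an iteration-like order has the ${<}\,\delta$-approximation property if the square of its base ordering is $\delta$-cc and its term ordering is strongly ${<}\,\delta$-distributive. Our first result replaces this with a necessary and sufficient condition.

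\begin{mysenx}\label{A}
Let $\delta$ be regular and uncountable, let $\dP$ be $\delta$-cc and let $\dT$ be strongly ${<}\,\delta$-distributive. Let $G\times H$ be $\dP\times\dT$-generic and let $W$ be a model of ZFC with $V[G]\subseteq W\subseteq V[G\times H]$. Then $(V,W)$ has the ${<}\,\delta$-approximation property if and only if
\begin{enumerate}
\item $(V,V[G])$ has the ${<}\,\delta$-approximation property, and
\item every set of ordinals in $W\cap V[H]$ belongs to $V$.
\end{enumerate}
In particular, an iteration-like order with a $\delta$-cc base ordering and a strongly ${<}\,\delta$-distributive term ordering has the ${<}\,\delta$-approximation property if and only if its base ordering does.
\end{mysenx}

The closest earlier result besides Jakob's is due to Usuba \cite{Usuba}. He treated iterations $\dP*\dot\dQ$ in which $\dP$ is atomless, is $\delta$-cc and adds no branches to $\delta$-Suslin trees, and $\dot\dQ$ is $\delta$-strategically closed.

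Jakob applied his criterion at one cardinal at a time. In the last section of \cite{Jakob} he asked whether $\ISP(\omega_{n+2},\omega_{n+2},\lambda_n)$ can hold for all $n<\omega$ together with $2^{\omega_n}=\omega_{n+2}$. Our main result shows that it can, for all values of $\lambda_n$ at once, and that the pattern can be continued beyond $\aleph_\omega$.

\begin{mysenx}\label{B}
Let $\Omega$ be a limit of supercompact cardinals. There is a forcing extension in which $\Omega$ is a strong limit cardinal and, for every infinite regular $\tau<\Omega$:
\begin{enumerate}
\item $2^\tau=\tau^{++}$;
\item $\ISP(\tau^{++},\tau^{++},\lambda)$ holds for every $\lambda\geq\tau^{++}$;
\item $\ISP(\tau^{+},\tau^{++},\tau^{++})$ fails.
\end{enumerate}
If $\Omega$ is the supremum of the first $\omega$ supercompact cardinals, then it becomes $\aleph_\omega$. If $\Omega$ is inaccessible, then it remains so, and $V_\Omega$ of the extension satisfies \textup{(1)--(3)} for all infinite regular $\tau$.
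\end{mysenx}

Thus the conclusion of \cite[Theorem B(2)]{Jakob} can hold at all double successors of regular cardinals simultaneously. Clause (3) follows from (1), so (2) is the best possible for this continuum function. The theorem does not contain the result of \cite{MV}, which concerns $\omega_1$-slender lists. Jakob also asked whether that stronger principle can hold at all $\omega_{n+2}$; we do not settle this.

The difficulty in Theorem \ref{B} is the interaction of neighboring cardinals. A Mitchell-style collapse above $\kappa$ is computed in models with new bounded subsets of $\kappa$. The usual way to obtain a master condition for it is to absorb its term forcing below $\kappa$. But a generic for the term forcing is a new set all of whose small pieces are old, which is what the approximation property forbids. We instead place exact copies of the collapse at many heights below $\kappa$, each computed in its own inner model. These copies supply the master conditions, and they also take over the role of Mitchell's Cohen coordinates. The use of copies of a later collapse to obtain master conditions goes back to Kunen \cite{Kunen}, iterations with restricted memory to Shelah \cite{Shelah}, and the analysis of Mitchell forcing by term forcing to Abraham \cite{Abraham}.

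Section 2 fixes terminology and Section 3 proves Theorem \ref{A}. Section 4 studies iterations with restricted memory and their quotients. Section 5 prepares the ground model, and Section 6 proves Theorem \ref{B}.

\section{Preliminaries}

We write $q\leq p$ when $q$ is the stronger condition, and $\Gamma$ for the canonical name of the generic filter. A poset is ${<}\,\delta$-closed (${<}\,\delta$-directed closed) if descending sequences (directed sets) of size ${<}\,\delta$ have lower bounds. For iterated forcing, projections and the lifting of embeddings we refer to \cite{Cummings}. Throughout, $\delta$ is regular and uncountable.

\subsection*{Approximation and Distributivity}

\begin{mydef}
Let $U\subseteq W$ be models of ZFC. A set of ordinals $x$ is \emph{${<}\,\delta$-approximated over $U$} if $x\cap z\in U$ whenever $z\in U$ and $|z|^U<\delta$. The pair $(U,W)$ has the \emph{${<}\,\delta$-approximation property} if every such $x\in W$ belongs to $U$. A poset has this property if all of its generic extensions have it over the ground model.
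\end{mydef}

\begin{mydef}[see \cite{Jakob}]
A poset $\dT$ is \emph{strongly ${<}\,\delta$-distributive} if, given $t\in\dT$ and sets $D_\alpha$ ($\alpha<\delta$) which are open and dense below $t$, one can choose $t_\alpha\in D_\alpha$ so that $(t_\alpha)_{\alpha<\delta}$ is descending.
\end{mydef}

Such a poset adds no sequences of ordinals of length ${<}\,\delta$. We use Easton's Lemma in the following form.

\begin{myfact}\label{Easton}
If $\dP$ is $\delta$-cc and $\dT$ is ${<}\,\delta$-closed, then $\dT$ is strongly ${<}\,\delta$-distributive in $V[\dP]$. Hence every sequence of ordinals of length ${<}\,\delta$ in $V[\dP\times\dT]$ lies in $V[\dP]$, and its range is covered by a set of size ${<}\,\delta$ in $V$.
\end{myfact}

Indeed, if $\dot D$ is a $\dP$-name for a set which is open and dense below $t$, the usual proof of Easton's Lemma shows that $\{s\mid 1_\dP\Vdash s\in\dot D\}$ is dense below $t$. So the descending sequence can be built in $V$.

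\subsection*{Lists and Guessing Models}

\begin{mydef}
Let $\delta\leq\kappa\leq\lambda$ with $\kappa$ regular. A \emph{$(\kappa,\lambda)$-list} is a function $f$ on $[\lambda]^{<\kappa}$ with $f(a)\subseteq a$ for all $a$. It is \emph{$\delta$-slender} if for all large $\Theta$ there are club many $M\in[H(\Theta)]^{<\kappa}$ such that $f(M\cap\lambda)\cap z\in M$ for all $z\in M\cap[\lambda]^{<\delta}$. A set $b\subseteq\lambda$ is an \emph{ineffable branch} if $f(a)=b\cap a$ for stationarily many $a$. The principle $\ISP(\delta,\kappa,\lambda)$ asserts that all $\delta$-slender $(\kappa,\lambda)$-lists have ineffable branches.
\end{mydef}

\begin{mydef}
A model $M\prec H(\theta)$ with $|M|<\kappa$, $\kappa\in M$ and $M\cap\kappa\in\kappa$ is \emph{$\kappa$-guessing} if the following holds. Whenever $\chi\in M$ is an ordinal, $x\subseteq M\cap\chi$, and $x\cap z\in M$ for all $z\in M\cap[\chi]^{<\kappa}$, there is $b\in M$ with $b\cap M=x$.
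\end{mydef}

The next lemma is essentially due to Viale and Weiss \cite{VW}.

\begin{mylem}\label{GuessISP}
Suppose that for all large regular $\theta$, every element of $H(\theta)$ belongs to a $\kappa$-guessing $M\prec H(\theta)$. Then $\ISP(\kappa,\kappa,\lambda)$ holds for all $\lambda\geq\kappa$.
\end{mylem}

\begin{proof}
Let $f$ be a $\kappa$-slender $(\kappa,\lambda)$-list, as witnessed by a club $C\subseteq[H(\Theta)]^{<\kappa}$ for a single regular $\Theta>\lambda$. Take $\theta$ large and a $\kappa$-guessing $M\prec H(\theta)$ containing $f,\lambda,\Theta,C$. Then $M\cap H(\Theta)\in C$, so there is $b\in M$, $b\subseteq\lambda$, with $b\cap M=f(M\cap\lambda)$. Every club of $[\lambda]^{<\kappa}$ which lies in $M$ contains $M\cap\lambda$. By elementarity, $b$ is an ineffable branch.
\end{proof}

\section{A Characterization of the Approximation Property}

\subsection*{Towers}

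Let $\dP$ be $\delta$-cc and let $\dB$ be its Boolean completion. A \emph{$\delta$-tower} in $\dB$ is a sequence $(A_\alpha)_{\alpha<\delta}$ of partitions of one element $b\neq0$ such that, for $\alpha<\beta$, each member of $A_\beta$ lies strictly below a member of $A_\alpha$. Ordered in reverse, a tower is a $\delta$-Suslin tree. The first part of the next lemma is thus a form of Usuba's condition, and the second part is known (see \cite{UngerII}).

\begin{mylem}\label{Tower}
A $\delta$-cc poset $\dP$ has the ${<}\,\delta$-approximation property if and only if $\dB$ has no $\delta$-tower. This is the case if $\dP\times\dP$ is $\delta$-cc.
\end{mylem}

\begin{proof}
Suppose that $b\neq 0$ forces that $\dot x$ is ${<}\,\delta$-approximated over $V$ and not in $V$. We define increasing sets $z_\alpha$ of size ${<}\,\delta$, starting with $\emptyset$ and taking unions at limits. Let $A_\alpha$ be the partition of $b$ according to the value of $\dot x\cap z_\alpha$, so that $|A_\alpha|<\delta$. For each $a\in A_\alpha$ choose an ordinal whose membership in $\dot x$ is not decided by $a$, and add these ordinals to $z_\alpha$ to form $z_{\alpha+1}$. Then $(A_\alpha)_{\alpha<\delta}$ is a tower.

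Conversely, let a tower be given and force below $b$. Let $a_\alpha$ be the member of $A_\alpha$ in the generic filter. Each proper initial segment of $(a_\alpha)_{\alpha<\delta}$ is computed in $V$ from a single later term, so the sequence, coded as a set of ordinals, is ${<}\,\delta$-approximated over $V$. It is strictly decreasing, so it is not in $V$ by the $\delta$-cc.

Finally, given a tower, choose distinct $a^0_\alpha,a^1_\alpha\in A_{\alpha+1}$ below a common member of $A_\alpha$. For $\alpha<\beta$, both $a^0_\beta$ and $a^1_\beta$ lie below the same member of $A_{\alpha+1}$. Hence the pairs $(a^0_\alpha,a^1_\alpha)$ form an antichain of size $\delta$ in the square.
\end{proof}

\begin{mylem}\label{Locate}
Let $\dP$ be $\delta$-cc with the ${<}\,\delta$-approximation property and let $\dT$ be strongly ${<}\,\delta$-distributive. If $G\times H$ is $\dP\times\dT$-generic, then a set of ordinals in $V[G\times H]$ is ${<}\,\delta$-approximated over $V$ if and only if it lies in $V[H]$.
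\end{mylem}

\begin{proof}
Suppose that $t\in\dT$ forces $(\dot y_\alpha)_{\alpha<\delta}$ to be a sequence of elements of $V$. We can decide the terms one by one along a descending sequence below $t$. The decided values satisfy every absolute relation that $t$ forces between two terms. Applied to a name for an antichain, this shows that $\dP$ is $\delta$-cc in $V[H]$. So all antichains of $\dB$ in $V[H]$ belong to $V$, and $\dB$ is still the completion of $\dP$. Applied to a name for a tower, the same observation shows that $\dB$ has no $\delta$-tower in $V[H]$. By Lemma \ref{Tower}, the pair $(V[H],V[G\times H])$ has the ${<}\,\delta$-approximation property.

The models $V$ and $V[H]$ have the same sets of ordinals of size ${<}\,\delta$. So a set is ${<}\,\delta$-approximated over one of them if and only if it is over the other, and the lemma follows.
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{A}]
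Clause (1) is clearly necessary. So is (2), because all sets of ordinals in $V[H]$ are ${<}\,\delta$-approximated over $V$. Conversely, assume (1) and (2). Restricting $\dP$ to a condition in $G$ which forces (1), we may apply Lemma \ref{Locate}. It shows that each approximated set in $W$ lies in $V[H]$, and hence in $V$.
\end{proof}

\subsection*{Orders on Products}

We recall the setting of \cite[Section 3]{Jakob}. Let $R$ be a preorder on a product of sets $\dP\times\dQ$. The \emph{base ordering} on $\dP$ has $p'\leq p$ if $(p',q')R(p,q)$ for some $q,q'$. The \emph{term ordering} is the restriction of $R$ to pairs of conditions with equal first coordinates. The order $R$ is \emph{iteration-like} if:
\begin{enumerate}
\item[(i)] $p'\leq p$ implies $(p',q)R(p,q)$ for all $q$;
\item[(ii)] if $(p',q')R(p,q)$, there is $q''$ such that $(p,q'')R(p,q)$ and $(p',q'')$ is equivalent to $(p',q')$;
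\item[(iii)] if $(p,q')R(p,q)$ and $p'\leq p$, then $(p',q')R(p',q)$;
\item[(iv)] if $(p,q_n)R(p,q)$ for $n<2$, there are $q',p_0,p_1$ with $(p,q')R(p,q)$ and $(p_n,q')R(p,q_n)$ for $n<2$.
\end{enumerate}
Let $\dT$ be $\dQ$ ordered by $q'\leq q$ if $(1,q')R(1,q)$. By (i)--(iii), the identity is a projection from $\dP\times\dT$ onto $(\dP\times\dQ,R)$; this is also proved in \cite[Section 3]{Jakob}. If the term ordering is strongly ${<}\,\delta$-distributive, so is $\dT$.

\begin{proof}[Proof of the second part of Theorem \ref{A}]
Let $G\times H$ be $\dP\times\dT$-generic and let $F$ be the induced $R$-generic filter, so that $V[G]\subseteq V[F]\subseteq V[G\times H]$. It suffices to check clause (2) for $W=V[F]$.

Let $(p,q)$ force in $\dP\times\dT$ that $\dot x=\dot y$ is a set of ordinals, where $\dot x$ is an $R$-name and $\dot y$ is a $\dT$-name. We show that $q$ decides $\dot y$. Otherwise there are $\alpha$ and $q_0,q_1\leq q$ in $\dT$ which decide $\alpha\in\dot y$ in opposite ways. As the identity is a projection, $(p,q_0)$ and $(p,q_1)$ decide $\alpha\in\dot x$ in opposite ways with respect to $R$. By (iii) and (iv) we obtain $q',p_0,p_1$ as in (iv). Applying (ii) to $(p,q')R(1,q)$ gives $q''\leq q$ in $\dT$ with $(p,q'')R(p,q')$. By (iii), $(p_n,q'')R(p_n,q')R(p,q_n)$. So $(p_0,q'')$ and $(p_1,q'')$ extend $(p,q)$ in $\dP\times\dT$ and decide $\alpha\in\dot y$ in opposite ways. This is impossible, as $\dot y$ is a $\dT$-name.
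\end{proof}

\begin{myrem}
The hypothesis on the base is consistently strictly weaker than Jakob's. In Jensen's model of CH without Suslin trees \cite{DJ}, every ccc poset has the ${<}\,\omega_1$-approximation property by Lemma \ref{Tower}. On the other hand, CH yields a ccc poset whose square is not ccc \cite{Galvin}.
\end{myrem}

\section{Iterations with Restricted Memory}

\begin{mydef}
Consider a set $I$ with a transitive relation $\prec$, together with a cardinal $\rho_i$ (the \emph{height} of $i$) and a set of ordinals $B_i\supseteq\rho_i$ for each $i\in I$. Write $I_i=\{k\mid k\prec i\}$. A cardinal $\delta$ is \emph{suitable} if it is Mahlo and $|I_i|,|B_i|<\delta$ whenever $\rho_i<\delta$. We call $I$ an \emph{index system} if $k\prec i$ implies $\rho_k<\rho_i$ and every height is suitable.

A set $K\subseteq I$ is \emph{closed} if $I_i\subseteq K$ for all $i\in K$. It is a \emph{support} if $|\{i\in K\mid\rho_i\leq\delta\}|<\delta$ for every inaccessible $\delta$. We let $K^{<\delta}$ be the set of $i\in K$ with $\rho_i<\delta$.
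\end{mydef}

The iterand at $i$ will be the collapse of $B_i$ to $\rho_i$, as computed in the extension by the coordinates in $I_i$.

\begin{mydef}
Let $I$ be an index system. We define terms, and posets $\dP(K)$ for closed $K\subseteq I$, by recursion on heights. An \emph{$i$-term} is a set $u\subseteq\dP(I_i)\times\rho_i\times B_i$ of size ${<}\,\rho_i$ such that $r$ and $r'$ are incompatible whenever $(r,\xi,\beta),(r',\xi,\beta')\in u$ and $\beta\neq\beta'$. We regard $u$ as a $\dP(I_i)$-name for the partial function
\[\{(\xi,\beta)\mid \exists r\in\Gamma\ (r,\xi,\beta)\in u\}.\]
Conditions in $\dP(K)$ are functions $p$ such that
\begin{enumerate}
\item $\dom p\subseteq K$ is a support;
\item $p(i)$ is an $i$-term for each $i\in\dom p$.
\end{enumerate}
We let $q\leq p$ if $\dom q\supseteq\dom p$ and $q\uhr I_i\Vdash q(i)\supseteq p(i)$ for all $i\in\dom p$. We read $p(i)$ as $\emptyset$ if $i\notin\dom p$.
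\end{mydef}

If $K$ is closed, $p\in\dP(I)$, $q\in\dP(K)$ and $q\leq p\uhr K$, then $q\cup p\uhr(I\sm K)$ extends both $p$ and $q$. So $\dP(K)$ is a complete suborder of $\dP(I)$ and restriction to $K$ is a projection. For a generic filter $G$ we write $G\uhr K=G\cap\dP(K)$, and we let $g_i$ be the union of the interpretations of $p(i)$ for $p\in G$.

Given a condition $p$, an index $i$ and $\beta\in B_i$, we can add $(\emptyset,\xi,\beta)$ to $p(i)$ for any sufficiently large $\xi<\rho_i$. By density, $g_i$ is a partial function from $\rho_i$ onto $B_i$, and the sets $g_i^{-1}\{0\}$ are distinct for distinct $i$ of the same height.

We also record an absoluteness property. Suppose that $I$ has a largest height $\kappa$. Since conditions are built from sets of size ${<}\,\kappa$, a forcing which adds no $\kappa$-sequences of ordinals changes neither $\dP(I)$ nor the suitable cardinals ${\leq}\,\kappa$.

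\begin{mylem}\label{Knaster}
If $\delta$ is suitable, then $\dP(I^{<\delta})$ is $\delta$-Knaster.
\end{mylem}

\begin{proof}
Let $(p_\alpha)_{\alpha<\delta}$ be given, and let $K_\alpha$ be the least closed set containing $\dom p_\beta$ for all $\beta<\alpha$. The sets $K_\alpha$ form a continuous increasing sequence and have size ${<}\,\delta$. As $\delta$ is inaccessible, an induction on heights gives $|\dP(K_\alpha)|<\delta$.

For club many $\alpha$, all heights in $K_\alpha$ are below $\alpha$. If such an $\alpha$ is inaccessible, then $|K_\alpha\cap\dom p_\alpha|<\alpha$, so $p_\alpha\uhr K_\alpha\in\dP(K_\beta)$ for some $\beta<\alpha$. By Fodor's Lemma, $p_\alpha\uhr K_\alpha$ is constant on a stationary set. For $\alpha<\alpha'$ in this set we have $p_\alpha\in\dP(K_{\alpha'})$ and $p_\alpha\leq p_{\alpha'}\uhr K_{\alpha'}$, so the two conditions are compatible.
\end{proof}

In particular $\dP(I_i)$ is $\rho_i$-cc. Therefore every $\dP(I_i)$-name for a partial function from $\rho_i$ to $B_i$ of size ${<}\,\rho_i$ is equivalent to an $i$-term. We use this without comment when defining terms by cases.

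Let $\dT_\delta(I)$ consist of those $t\in\dP(I)$ whose domain is disjoint from $I^{<\delta}$. We order it by letting $t'\leq t$ if $\dom t'\supseteq\dom t$ and the trivial condition forces $t'(i)\supseteq t(i)$ for all $i\in\dom t$.

\begin{mylem}\label{Projection}
Let $I$ be an index system.
\begin{enumerate}
\item $\dT_\delta(I)$ is ${<}\,\delta$-closed.
\item The map $(r,t)\mapsto r\cup t$ is a projection from $\dP(I^{<\delta})\times\dT_\delta(I)$ to $\dP(I)$.
\item If all heights are at least $\delta$, then $\dP(I)$ is ${<}\,\delta$-directed closed.
\end{enumerate}
\end{mylem}

\begin{proof}
A union of fewer than $\delta$ supports, each disjoint from $I^{<\delta}$, is a support. For (1), take this union as the domain, and take terms for the coordinatewise unions as the values.

The map in (2) preserves the order. Suppose that $q\leq r\cup t$. Let $r'=q\uhr I^{<\delta}$. For $i\in\dom q\sm I^{<\delta}$, let $t'(i)$ denote $q(i)$ if $q\uhr I_i\in\Gamma$, and $t(i)$ otherwise. Then $(r',t')\leq(r,t)$, and $r'\cup t'\leq q$ by induction on heights.

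For (3), let $D$ be directed of size ${<}\,\delta$. Define $p$ on $\bigcup_{q\in D}\dom q$ by recursion: $p(i)$ denotes $\bigcup_{q\in D}q(i)$ if $p\uhr I_i\in\Gamma$, and $\emptyset$ otherwise. Inductively $p\uhr I_i$ extends each $q\uhr I_i$, and so forces this union to be a function. Then $p$ is a lower bound of $D$.
\end{proof}

We now turn to quotients. The hypothesis $(*)$ below is a counterpart of the mixing property (iv). It allows different high coordinates to be mixed along different low coordinates.

\begin{mysen}\label{Quotient}
Let $I$ be an index system, $J\subseteq I$ closed, $\delta$ suitable and $\dE$ a $\delta$-Knaster poset. Assume:
\begin{enumerate}
\item[$(*)$] For every support $A$ there are $\rho<\delta$ and a set $\Sigma\subseteq I\sm J$ of fewer than $\rho$ indices, all of height $\rho$, such that $\Sigma\cap I_i\neq\emptyset$ for every $i\in A\sm J$ with $\rho_i\geq\delta$.
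\end{enumerate}
If $E\times G$ is $\dE\times\dP(I)$-generic, then $(V[E][G\uhr J],V[E][G])$ has the ${<}\,\delta$-approximation property.
\end{mysen}

\begin{proof}
Put $K=I^{<\delta}$, $J_0=J\cap K$ and $\dT=\dT_\delta(I)$. Passing to a further extension, we may assume that $G$ is induced by $G_0\times H$, where $E\times G_0\times H$ is generic for $\dE\times\dP(K)\times\dT$. Let
\[U=V[E][G_0\uhr J_0],\qquad W=V[E][G\uhr J].\]
Then $U\subseteq W\subseteq U[H]$. Let $x\in V[E][G]$ be ${<}\,\delta$-approximated over $W$.

We first show that $x\in U[H]$. Let $\dQ\in U$ be the quotient of $\dP(K)$ by $G_0\uhr J_0$. Form an index system $K^*$ by amalgamating two copies of $K$ over $J_0$, with no relations between the two copies of $K\sm J_0$. Then $\dP(K^*)$ is isomorphic to the set of pairs in $\dP(K)^2$ with equal restrictions to $J_0$, and this set embeds densely in $\dP(J_0)*(\dot\dQ\times\dot\dQ)$. By Lemma \ref{Knaster}, $\dE\times\dP(K^*)$ is $\delta$-cc, so $\dQ\times\dQ$ is $\delta$-cc in $U$. By Lemma \ref{Tower}, $\dQ$ has the ${<}\,\delta$-approximation property in $U$, and by Fact \ref{Easton}, $\dT$ is strongly ${<}\,\delta$-distributive in $U$. For $z\in U$ of size ${<}\,\delta$ we have $x\cap z\in W\subseteq U[H]$, and hence $x\cap z\in U$. Lemma \ref{Locate}, applied in $U$, gives $x\in U[H]$.

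Choose an $\dE\times\dP(I)$-name $\dot x$ and an $\dE\times\dP(J_0)\times\dT$-name $\dot y$ for $x$. Let $(a,r,t)\in E\times G_0\times H$ force $\dot x=\dot y$, and let $p=r\cup t$.

\begin{myclaim}
There are no $\alpha$, $a'\leq a$ and $q^0,q^1\leq p$ such that $q^0\uhr J=q^1\uhr J$, $(a',q^0)\Vdash\alpha\in\dot x$ and $(a',q^1)\Vdash\alpha\notin\dot x$.
\end{myclaim}

\begin{proof}
Suppose there are. Apply $(*)$ to $A=\dom q^0\cup\dom q^1$. Since $|\Sigma|<\rho$, there is $\xi<\rho$ which is not a second coordinate of any triple in any $q^n(s)$ with $n<2$ and $s\in\Sigma$. Extend $q^n$ by adding $(\emptyset,\xi,n)$ to $q^n(s)$ for every $s\in\Sigma$. This does not change the restrictions to $J$. For $i\in A\sm K$ there are now two cases:
\begin{itemize}
\item If $i\in J$, then $q^0\uhr I_i=q^1\uhr I_i$ and $q^0(i)=q^1(i)$.
\item If $i\notin J$, then $q^0\uhr I_i$ and $q^1\uhr I_i$ are incompatible, since they force different values of $g_s(\xi)$ for $s\in\Sigma\cap I_i$.
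\end{itemize}
So we can define $t'$ on $A\sm K$ by letting $t'(i)$ denote $q^n(i)$ if $q^n\uhr I_i\in\Gamma$, and $t(i)$ if this holds for neither $n$. Then $t'\leq t$ in $\dT$. With $r^n=q^n\uhr K$, an induction on heights gives $r^n\cup t'\leq q^n$. Thus $(a',r^0,t')$ forces $\alpha\in\dot y$ and $(a',r^1,t')$ forces $\alpha\notin\dot y$. Since $\dot y$ is a name for the complete suborder $\dE\times\dP(J_0)\times\dT$, the same is forced by the restrictions $(a',r^n\uhr J_0,t')$. But these two restrictions are equal.
\end{proof}

Let $x'\in W$ be the set of $\alpha$ for which there is $(a',q)\leq(a,p)$ with $a'\in E$, $q\uhr J\in G\uhr J$ and $(a',q)\Vdash\alpha\in\dot x$. Clearly $x\subseteq x'$. Suppose that $\alpha\in x'\sm x$, with witness $(a',q)$. Choose $(a'',q')\in E\times G$ below $(a',p)$ forcing $\alpha\notin\dot x$, and $v\in G\uhr J$ below both $q\uhr J$ and $q'\uhr J$. Then $a''$, $v\cup q\uhr(I\sm J)$ and $v\cup q'\uhr(I\sm J)$ contradict the claim. Hence $x=x'\in W$.
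\end{proof}

\section{Preparing the Ground Model}

Let $\Omega$ be a limit of supercompact cardinals. Let $\cK$ be the set of supercompact cardinals below $\Omega$ which are not limits of supercompact cardinals; it is unbounded in $\Omega$. We need Laver's preparation \cite{Laver}, stated in terms of Magidor's small models \cite{Magidor} and with some information about the original ground model $V$.

\begin{mylem}\label{Prep}
There are a forcing extension $V_0$ of $V$, in which $\Omega$ is inaccessible if it was so in $V$, and functions $f_\kappa\colon\kappa\to\kappa$ $(\kappa\in\cK)$ with $f_\kappa(\rho)\geq\rho+2$, such that the following holds.

Let $\kappa\in\cK$ and let $V_1$ be an extension of $V_0$ by a ${<}\,\kappa$-directed closed poset. Work in $V_1$. Then $\kappa$ is measurable. Moreover, let $\lambda>\kappa$, let $\cB=\mathcal P(\lambda)\cap V$ and let $\theta>2^\lambda$ be regular. Then every $y\in H(\theta)$ belongs to some $M\prec H(\theta)$ such that:
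\begin{enumerate}
\item[(a)] $\kappa,\lambda,f_\kappa,\cB\in M$, $|M|<\kappa$ and $\nu:=M\cap\kappa\in\kappa$;
\item[(b)] the transitive collapse of $M$ is $H(\bar\theta)$ for a regular cardinal $\bar\theta$;
\item[(c)] $\otp(M\cap\lambda)\leq f_\kappa(\nu)$;
\item[(d)] $\{B\in\cB\mid B\subseteq M\}=\{B\cap M\mid B\in\cB\cap M\}$.
\end{enumerate}
\end{mylem}

\begin{proof}
For $\kappa\in\cK$ fix a Laver function $\ell_\kappa\colon\kappa\to V_\kappa$. Thus for every $x$ and every cardinal $\chi\geq\kappa+|\operatorname{tcl}(x)|$ there is a $\chi$-supercompactness embedding $j$ with critical point $\kappa$ and $j(\ell_\kappa)(\kappa)=x$. Let $f_\kappa(\rho)$ be the maximum of $\rho+2$ and the rank of $\ell_\kappa(\rho)$.

Let $\dL$ be the following Easton support iteration of length $\Omega$. Suppose that $\kappa\in\cK$, that $\alpha\in(\sup(\cK\cap\kappa),\kappa)$ is inaccessible with $\ell_\kappa[\alpha]\subseteq V_\alpha$, and that $\ell_\kappa(\alpha)=(\dot\dQ,\chi)$, where $\dot\dQ$ is an $\dL_\alpha$-name for a ${<}\,\alpha$-directed closed poset. Then we force with $\dot\dQ$ at stage $\alpha$. All other stages are trivial. Let $V_0=V[\dL]$. For $\kappa\in\cK$, the poset $\dL_\kappa$ is $\kappa$-cc of size $\kappa$ and the remainder is ${<}\,\kappa$-directed closed. In particular, if $\Omega$ is inaccessible it remains so.

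Now write $V_1=V[L][L']$, where $L$ is $\dL_\kappa$-generic and $L'$ is generic for a ${<}\,\kappa$-directed closed poset with name $\dot\dQ$. Choose a cardinal $\chi$ above $|H(\theta)^{V_1}|$ and $|\operatorname{tcl}(\dot\dQ)|$, and a $\chi$-supercompactness embedding $j\colon V\to N$ with $j(\ell_\kappa)(\kappa)=(\dot\dQ,\chi)$. Then $j(f_\kappa)(\kappa)\geq\chi$, and $j(\dL_\kappa)=\dL_\kappa*\dot\dQ*\dot\dR$, where $\dot\dR$ has no nontrivial stage ${\leq}\,\chi$.

We lift $j$ as in \cite{Laver}. The model $N[L][L']$ is closed under $\chi$-sequences in $V_1$, so $\dR$ is ${<}\,\chi^+$-closed in $V_1$. Force with $\dR$ and lift $j$ to $V[L]$. The set $j[L']$ belongs to the new target model and is directed of size ${<}\,j(\kappa)$. Force with $j(\dQ)$ below a lower bound of it and lift again. We obtain $j\colon V_1\to N^*$ in an extension of $V_1$ with no new $\chi$-sequences of ordinals, and $N^*$ is closed under $\chi$-sequences there. The ultrafilter on $\kappa$ derived from $j$ therefore lies in $V_1$.

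The set $M^*=j[H(\theta)^{V_1}]$ belongs to $N^*$. It is an elementary submodel of $j(H(\theta)^{V_1})$ containing $j(y)$, and it collapses to $H(\theta)^{V_1}=H(\theta)^{N^*}$. Also $M^*\cap j(\kappa)=\kappa$ and $\otp(M^*\cap j(\lambda))=\lambda\leq j(f_\kappa)(\kappa)$. Finally, $j(\cB)=\mathcal P(j(\lambda))\cap N$. As $N\subseteq V$ and $N$ is closed under $\lambda$-sequences in $V$, the subsets of $j[\lambda]$ in $j(\cB)$ are exactly the sets $j[B]=j(B)\cap M^*$ for $B\in\cB$. So $M^*$ satisfies the $j$-images of (a)--(d) in $N^*$, and elementarity gives $M$.
\end{proof}

\section{$\ISP$ at All Double Successors of Regular Cardinals}

\subsection*{The Forcing}

Work in $V_0$. Let $\kappa_0=\omega$ and let $\kappa_{\alpha+1}$ be the least element of $\cK$ above $\kappa_\alpha$. For limit $\alpha$, let $\kappa_\alpha$ be the least regular cardinal ${\geq}\sup_{\beta<\alpha}\kappa_\beta$. We stop at the limit ordinal $\gamma$ with $\sup_{\alpha<\gamma}\kappa_\alpha=\Omega$.

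\begin{mydef}
Let $\alpha=\beta+1<\gamma$, $\kappa=\kappa_\alpha$ and $\lambda=\kappa_{\alpha+1}$. Let $S_\alpha$ be the set of Mahlo cardinals in $(\kappa_\beta,\kappa)$ which are closed under $f_\kappa$. Let $I^\alpha$ consist of the pairs $(\rho,B)$ such that
\begin{enumerate}
\item $\rho\in S_\alpha\cup\{\kappa\}$;
\item $B\in V$, $\rho\subseteq B\subseteq\lambda$, and $B$ has a largest element;
\item if $\rho<\kappa$, then $\otp(B)<f_\kappa(\rho)$.
\end{enumerate}
For $i=(\rho,B)$ put $\rho_i=\rho$ and $B_i=B$. Let $(\rho',B')\prec(\rho,B)$ if $\rho'<\rho$ and $B'\subseteq B$. Put $\dD_\alpha=\dP(I^\alpha)$.

If $\alpha$ is $0$ or a limit, put $\dD_\alpha=\Coll(\kappa_\alpha,{<}\,\kappa_{\alpha+1})$. Let $\dD$ be the full support product of the $\dD_\alpha$ for $\alpha<\gamma$. We write $\dD_{\leq\alpha}$ and $\dD_{>\alpha}$ for its factors.
\end{mydef}

Since $\kappa$ is measurable, $S_\alpha$ is unbounded in $\kappa$. Every $\delta\in S_\alpha\cup\{\kappa,\lambda\}$ is suitable: if $i=(\rho,B)$ and $\rho<\delta$, then $|B|<\delta$, and $i$ has at most $2^{|B|}$ predecessors. So $I^\alpha$ is an index system. Note that $(\rho,\rho\cup\{\eta\})\in I^\alpha$ whenever $\rho\in S_\alpha$ and $\rho\leq\eta<\lambda$.

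By Lemma \ref{Knaster}, each $\dD_\alpha$ is $\kappa_{\alpha+1}$-Knaster, and it has size $\kappa_{\alpha+1}$. The same holds for $\dD_{\leq\alpha}$, because the product of the earlier factors has size at most $2^{\kappa_\alpha}$. By Lemma \ref{Projection}(3), $\dD_{>\alpha}$ is ${<}\,\kappa_\alpha^+$-directed closed.

\begin{mylem}\label{Cardinals}
In $V_0[\dD]$, the infinite regular cardinals below $\Omega$ are exactly the $\kappa_\alpha$, and $\kappa_\alpha^+=\kappa_{\alpha+1}$ and $2^{\kappa_\alpha}=\kappa_{\alpha+2}$. If $\Omega$ is regular in $V_0$, it remains regular.
\end{mylem}

\begin{proof}
Let $\alpha=\beta+1$. Then $\dD$ is a projection of the product of
\[\dD_{\leq\beta}\times\dP\bigl((I^\alpha)^{<\kappa_\alpha}\bigr)\qquad\text{and}\qquad\dT_{\kappa_\alpha}(I^\alpha)\times\dD_{>\alpha}.\]
The first poset is $\kappa_\alpha$-cc of size $\kappa_{\alpha+1}$ and the second is ${<}\,\kappa_\alpha$-closed. By Fact \ref{Easton}, $\kappa_\alpha$ remains regular, and all $\kappa_\beta$-sequences of ordinals are added by the first poset. Hence $2^{\kappa_\beta}\leq\kappa_{\beta+2}$. Moreover, no regular cardinal above $\kappa_{\beta+2}$ acquires cofinality ${\leq}\,\kappa_\beta$. This gives the statement about $\Omega$.

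If $\alpha$ is a limit and $\sigma=\sup_{\beta<\alpha}\kappa_\beta$, it also shows that $\kappa_\alpha$ has cofinality at least $\sigma$ in the extension. Either $\kappa_\alpha=\sigma$, or $\sigma$ is singular and $\kappa_\alpha=\sigma^+$. In both cases $\kappa_\alpha$ remains regular.

Every $\eta\in(\kappa_\alpha,\kappa_{\alpha+1})$ is collapsed to $\kappa_\alpha$: by the Levy collapse if $\alpha$ is $0$ or a limit, and by the coordinate $(\kappa_\alpha,\eta+1)$ otherwise. Finally, fix $\rho\in S_{\beta+1}$. The coordinates $(\rho,\rho\cup\{\eta\})$ add $\kappa_{\beta+2}$ distinct subsets of $\rho$, and $|\rho|=\kappa_\beta$ in the extension.
\end{proof}

\subsection*{Guessing Models}

\begin{mysen}\label{Main}
Let $\beta<\gamma$ and $\kappa=\kappa_{\beta+2}$. In $V_0[\dD]$, for all large regular $\theta$, every element of $H(\theta)$ belongs to a $\kappa$-guessing model.
\end{mysen}

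\begin{proof}
We abbreviate
\[\mu=\kappa_{\beta+1},\quad\lambda=\kappa_{\beta+3},\quad I'=I^{\beta+1},\quad I=I^{\beta+2},\quad S=S_{\beta+2},\quad\dE=\dD_{\leq\beta}.\]
Let $V_1$ be the extension of $V_0$ by $\dD_{>\beta+2}$, and work in $V_1$. No $\kappa$-sequences were added. So $\dP(I')$ and $\dP(I)$ are unchanged, $\dE$ is $\mu$-Knaster and $\dE\times\dP(I')$ is $\kappa$-Knaster. The final model is an extension of $V_1$ by
\[\dF=\dE\times\dP(I')\times\dP(I).\]

Fix a regular $\theta>2^\lambda$, an $\dF$-name $\dot y\in H(\theta)$ and a condition $(a_*,p'_*,p_*)\in\dF$. We find an extension of this condition which forces $\dot y$ to lie in a $\kappa$-guessing model. Let $M$ be given by Lemma \ref{Prep} and contain all of the objects just named, other than $\theta$. Let $\nu=M\cap\kappa$, and let $\pi\colon M\to H(\bar\theta)$ be the collapse.

By (b) and elementarity, $\nu=\pi(\kappa)$ is a Mahlo cardinal above $\mu$ which is closed under $f_\kappa$. So $\nu\in S$, and $S\cap\nu$ is unbounded in $\nu$. Also by (b), $M\cap V_\kappa=V_\nu$ and $M$ is closed under sequences of length ${<}\,\nu$. Every element of $M$ of size ${<}\,\kappa$ is a subset of $M$ of size ${<}\,\nu$. Define the closed sets
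\[J'=\{(\rho,B)\in I'\mid B\subseteq\nu\},\qquad J=\{(\rho,B)\in I\mid\rho\leq\nu,\ B\subseteq M\}.\]
Each $B$ occurring in $J'$ has a largest element and so is bounded in $\nu$. Hence $J'=M\cap I'$ and $\dP(J')=M\cap\dP(I')$. By elementarity, $\dE\times\dP(J')=\pi(\dE\times\dP(I'))$ is $\nu$-Knaster.

For $i\in M\cap I$, let $e(i)=i$ if $\rho_i<\kappa$, and let $e(i)=(\nu,B\cap M)$ if $i=(\kappa,B)$.

\begin{nclaim}\label{Copy}
The map $e$ is a bijection from $M\cap I$ onto $J$. It induces an isomorphism $e\colon M\cap\dP(I)\to\dP(J)$, given by $e(p)(e(i))=p(i)$.
\end{nclaim}

\begin{proof}
If $(\rho,B)\in M\cap I$ and $\rho<\kappa$, then $\rho<\nu$ and $B\subseteq M$. Conversely, if $(\rho,B)\in J$ and $\rho<\nu$, then $|B|<\nu$, so $B\in M$. Thus $M\cap I^{<\kappa}=J^{<\nu}$. For $i$ in this set, all $i$-terms lie in $M$. Since supports contained in $J$ have size ${<}\,\nu$, we get $M\cap\dP(I^{<\kappa})=\dP(J^{<\nu})$.

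Let $i=(\kappa,B)\in M\cap I$. Then $B\cap M$ belongs to $V$ by (d), includes $\nu$ and has largest element $\max B$. Its order type is less than $f_\kappa(\nu)$ by (c). So $e(i)\in J$. Conversely, if $(\nu,C)\in J$, then by (d) we have $C=B\cap M$ for some $B\in\cB\cap M$. By elementarity, $B$ is unique, includes $\kappa$ and has a largest element. So $e$ is a bijection.

For $i=(\kappa,B)\in M\cap I$ we now have $M\cap I_i=I_{e(i)}$ and $M\cap\dP(I_i)=\dP(I_{e(i)})$, and the latter is a complete suborder of $\dP(I_i)$. The $i$-terms in $M$ are the $i$-terms of size ${<}\,\nu$ which are subsets of $M$. These are exactly the $e(i)$-terms. Supports lying in $M$ and supports contained in $J$ all have size ${<}\,\nu$, so they correspond under $e$. Therefore $e$ is a bijection on conditions. It preserves the order in both directions, because an inclusion between $e(i)$-terms is forced by a condition of $\dP(I_{e(i)})$ in that poset if and only if it is forced in $\dP(I_i)$.
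\end{proof}

We next define a master condition $m\in\dP(I)$. Its domain is the set of $i\in M\cap I$ of height $\kappa$, which has size ${<}\,\kappa$. For such $i$ we have $e(i)\prec i$, and $g_{e(i)}$ is a partial function from $\kappa$ to $B_i$ of size at most $\nu$. So we can let $m(i)$ be an $i$-term for $g_{e(i)}$.

\begin{nclaim}\label{Master}
For $p\in M\cap\dP(I)$, every common extension of $m$ and $e(p)$ extends $p$.
\end{nclaim}

\begin{proof}
Let $q\leq m,e(p)$ and $i\in\dom p$. If $\rho_i<\kappa$, then $e(p)(i)=p(i)$ and there is nothing to show. If $\rho_i=\kappa$, then $i\in\dom m\subseteq\dom q$. The condition $q\uhr I_i$ extends the restriction of $e(p)$ to $I_{e(i)}\cup\{e(i)\}$, so it forces
\[p(i)=e(p)(e(i))\subseteq g_{e(i)}=m(i)\subseteq q(i).\qedhere\]
\end{proof}

The domain of $m$ is disjoint from $J$, so $m\cup e(p_*)$ is a common extension of $m$ and $e(p_*)$. By Claim \ref{Master}, $(a_*,p'_*,m\cup e(p_*))$ extends the given condition. Let $F=E\times G'\times G$ be a generic filter containing it.

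By Claims \ref{Copy} and \ref{Master}, $e^{-1}[G\uhr J]$ is a generic filter on $M\cap\dP(I)$ which is contained in $G\cap M$. By elementarity, any two elements of $G\cap M$ are compatible in $M\cap\dP(I)$, so these two sets are equal. Therefore $\bar F=\pi[F\cap M]$ is $\pi(\dF)$-generic over $V_1$, and
\[W_0:=V_1[\bar F]=V_1[E][G'\uhr J'][G\uhr J].\]
By the lifting lemma applied to $\pi^{-1}$, the model $M[F]\prec H(\theta)^{V_1[F]}$ has the same ordinals as $M$, and $\pi$ extends to an isomorphism
\[\pi\colon M[F]\to H(\bar\theta)[\bar F]=H(\bar\theta)^{W_0}.\]

\begin{nclaim}\label{Approx}
The pair $(W_0,V_1[F])$ has the ${<}\,\nu$-approximation property.
\end{nclaim}

\begin{proof}
Let $W_1=V_1[E][G'\uhr J'][G]$. We apply Theorem \ref{Quotient} twice.

First we apply it in $V_1$ to $I$, $J$ and $\delta=\nu$, with the Knaster poset $\dE\times\dP(J')$. To check $(*)$, let $A\subseteq I$ be a support. For $i\in A\sm J$ of height $\nu$, choose $\eta_i\in B_i\sm M$. For $i\in A$ of height greater than $\nu$, let $\eta_i=\nu$, which also lies in $B_i\sm M$. The set $X$ of all these ordinals has size ${<}\,\nu$, and $X\cap\nu=\emptyset$. Choose $\rho\in S\cap\nu$ above $|X|$. Then
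\[\Sigma=\{(\rho,\rho\cup\{\eta\})\mid\eta\in X\}\]
is as required. So $(W_0,W_1)$ has the ${<}\,\nu$-approximation property.

Next we work in $V_1[G]$. By Lemma \ref{Projection}(3), this model has the same $\mu$-sequences of ordinals as $V_1$. So $\dP(I')$ is unchanged and $\dE$, which has size $\mu$, is still $\mu$-Knaster. We apply the theorem to $I'$, $J'$, $\delta=\mu$ and $\dE$. A support $A\subseteq I'$ has size ${<}\,\mu$. Choose $\rho\in S_{\beta+1}$ above $|A|$. Then
\[\Sigma=\{(\rho,\rho\cup\{\max B\})\mid(\mu,B)\in A\sm J'\}\]
witnesses $(*)$, since $\max B\geq\nu$ for these $B$. So $(W_1,V_1[F])$ has the ${<}\,\mu$-approximation property.

Now let $x\in V_1[F]$ be ${<}\,\nu$-approximated over $W_0$, and let $z\in W_1$ be a set of ordinals of size ${<}\,\mu$. By Lemmas \ref{Knaster} and \ref{Projection} and Fact \ref{Easton}, applied in $V_1[G]$, the set $z$ is covered by some $z'\in V_1[G]$ of size ${<}\,\mu$. Then $z'\in V_1$, so $x\cap z'\in W_0$ and $x\cap z\in W_1$. The second application gives $x\in W_1$, and then the first gives $x\in W_0$.
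\end{proof}

It remains to see that $M[F]$, which contains $\dot y^F$, is $\kappa$-guessing. Let $\chi\in M$ be an ordinal, and let $x\subseteq M\cap\chi$ satisfy $x\cap z\in M[F]$ for all $z\in M[F]\cap[\chi]^{<\kappa}$. Suppose that $\bar z\subseteq\pi(\chi)$ belongs to $W_0$ and has size ${<}\,\nu$ there. Then $\bar z=\pi(z)$ for some $z\in M[F]\cap[\chi]^{<\kappa}$, and so
\[\pi[x]\cap\bar z=\pi(x\cap z)\in W_0.\]
By Claim \ref{Approx}, $\pi[x]\in W_0$. Hence $\pi[x]\in H(\bar\theta)^{W_0}$, so $\pi[x]=\pi(b)$ for some $b\in M[F]$. This means that $b\cap M[F]=x$.
\end{proof}

\subsection*{Optimality}

The last ingredient is the familiar argument that a weak Kurepa tree gives a slender list with no ineffable branch (compare \cite{Jakob,LHS}).

\begin{mylem}\label{Optimal}
Let $\mu=\tau^+$ and $\kappa=\mu^+$. If $2^\tau=\kappa<2^\mu$, then $\ISP(\mu,\kappa,\kappa)$ fails.
\end{mylem}

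\begin{proof}
Enumerate the bounded subsets of $\mu$ as $(s_\xi)_{\xi<\kappa}$. For each $x\subseteq\mu$ there is $\eta<\kappa$ such that all proper initial segments $x\cap\zeta$ ($\zeta<\mu$) lie in $Y_\eta=\{s_\xi\mid\xi<\eta\}$. As $2^\mu>\kappa$, a single $\eta$ works for $\kappa$ many distinct sets $x_\alpha$ ($\mu\leq\alpha<\kappa$). Let $f(a)=x_a$ if $a$ is an ordinal in $[\mu,\kappa)$, and $f(a)=\emptyset$ otherwise.

The elementary submodels which include $Y_\eta$ witness that $f$ is $\mu$-slender. The ordinals in $[\mu,\kappa)$ form a club in $[\kappa]^{<\kappa}$. So an ineffable branch $b$ would satisfy $x_\alpha=b\cap\mu$ for two different $\alpha$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We use $V_0[\dD]$. Lemma \ref{Cardinals} gives (1), and shows that $\Omega$ is a strong limit which is inaccessible if it was so in $V$. Theorem \ref{Main} and Lemma \ref{GuessISP} give (2). Lemma \ref{Optimal}, together with (1) at $\tau$ and at $\tau^+$, gives (3).

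If $\Omega$ is the supremum of the first $\omega$ supercompact cardinals, then $\gamma=\omega$ and $\kappa_n$ becomes $\aleph_n$. If $\Omega$ is inaccessible, then (1) and (3) clearly hold in $V_\Omega$. So does (2), since the proof of Lemma \ref{GuessISP} uses a club witnessing slenderness for only one $\Theta$.
\end{proof}

\section{Open Questions}

The other question from the last section of \cite{Jakob} is left open here.

\begin{myque}
Can $\ISP(\omega_1,\omega_{n+2},\lambda)$ hold for all $n<\omega$ and all $\lambda\geq\omega_{n+2}$?
\end{myque}

By Lemma \ref{Optimal}, this cannot happen with the continuum function of Theorem \ref{B}. Our use of $(*)$ requires changing uncountably many low coordinates at once, and the closure which permits this also adds new sets all of whose countable pieces are old. Some other way of mixing seems to be needed.

Theorem \ref{B} also says nothing about successors of singular cardinals.

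\begin{myque}
Can $\ISP(\kappa,\kappa,\lambda)$ hold for every regular $\kappa\in[\aleph_2,\aleph_{\omega+1}]$ and every $\lambda\geq\kappa$?
\end{myque}

\end{document}
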